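\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{addendum}[equation]{Addendum}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\hW}{\widehat{\mathbb{W}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Milnor $K$-theory and the big de~Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The de~Rham-Witt complex came out of $K$-theory. Bloch~\cite{B2} defined
it for smooth algebras in characteristic $p$ as the symbolic part of the
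$p$-typical curves on $K$-theory. Deligne and Illusie~\cite{I} replaced
this definition by a universal property, and that approach led to
Hesselholt's big de~Rham-Witt complex of an arbitrary commutative
ring~\cite{H}. This complex is meant to do for the $K$-theory of all
rings what differential forms do for the $K$-theory of $\Q$-algebras.

In this paper, we prove that it does so for Milnor $K$-theory. We express
the relative Milnor $K$-groups of nilpotent thickenings of local rings in
terms of big de~Rham-Witt forms, and we show that Bloch's description by
curves is valid for every local ring. The rings need not be regular,
noetherian, or of equal characteristic, and no prime is inverted.

In more detail, let $A$ be a local ring; all rings are commutative and
unital. If the residue field is infinite, then $K_*^M(A)$ is the tensor
algebra on $A^{\times}$ modulo the Steinberg relations. If it is finite,
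then $K_*^M(A)$ denotes the improved Milnor $K$-theory of Gabber and
Kerz~\cite{Ke}. We write $K_*^M(A,I)$ for the kernel of the map to
$K_*^M(A/I)$. If $I$ is a split nilpotent ideal in a $\Q$-algebra, then
the logarithm gives an isomorphism
$$K_{q+1}^M(A,I) \cong \Omega_{(A,I)}^q/d\Omega_{(A,I)}^{q-1}.$$
This goes back to Bloch~\cite{B1} and Maazen-Stienstra~\cite{MS} for
$q = 1$, and it is the symbolic counterpart of Goodwillie's
theorem~\cite{Go}. Dribus~\cite{D} and Gorchinskiy-Tyurin~\cite{GT}
treated all $q$, the latter assuming only that $I^N = 0$ with $N!$
invertible. Without such an assumption, the logarithm does not exist in
general.

To state the integral form of this isomorphism, let
$A = A_0 \oplus \dots \oplus A_e$ be a graded ring, and let $A_+$ be the
ideal of elements of positive degree. The complex $\W\Omega_A^*$ inherits
rational weights, where $V_n([a])$ has weight $j/n$ if $a \in A_j$. We let
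$\W\Omega_A^*(1)$ be the part of weight one. We call a form $z$
\emph{logarithmic} if $dz = 0$ and $F_nz = z$ for all $n$, and we write
$\W\Omega_{(A,A_+),\log}^*$ for the group of logarithmic forms that vanish
modulo $A_+$. Finally, we consider the operator
$$D = \sum_{(m,n) = 1} F_n \circ (d + d\log[-1]) \circ V_m.$$

\begin{bigthm}\label{A}
Let $A = A_0 \oplus \dots \oplus A_e$ be a graded ring with $A_0$ local.
For all $q \geqslant 0$, both of the following maps are isomorphisms.
$$K_{q+1}^M(A,A_+) \xrightarrow{\;d\log\;} \W\Omega_{(A,A_+),\log}^{q+1}
\xleftarrow{\;\;D\;\;} \W\Omega_A^q(1)/d\,\W\Omega_A^{q-1}(1)$$
\end{bigthm}

The right-hand group can be computed at a finite truncation set. For a
$\Q$-algebra, the ghost map identifies it with
$\Omega_{(A,A_+)}^q/d\Omega_{(A,A_+)}^{q-1}$. The left-hand isomorphism is
an integral analog of the Bloch-Kato-Gabber theorem~\cite{BK}; compare
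Morrow's pro-isomorphisms in characteristic $p$~\cite{Mo}. The use of
weight one was suggested by the calculation by Hesselholt-Madsen~\cite{HM1}
of the topological cyclic homology of pointed monoid algebras.

The basic case of Theorem~\ref{A} is the following one. The subscript $m$
stands for the truncation set $\{1,\dots,m\}$.

\begin{bigthm}\label{B}
For every local ring $R$, $m \geqslant 1$, and $q \geqslant 0$, there is a
natural isomorphism
$$\gamma \colon \W_m\Omega_R^q/V_m\Omega_R^q \longrightarrow
K_{q+1}^M(R[t]/(t^m),(t))$$
that takes $V_n([a])d\log[u_1] \dots d\log[u_q]$ to
$\{(1-at^n)^{-1},u_1,\dots,u_q\}$. In particular,
$$\W\Omega_R^q \cong \lim_m K_{q+1}^M(R[t]/(t^m),(t)).$$
\end{bigthm}

For $q = 0$, this is the identification of $\W(R)$ with $1+tR[\![t]\!]$.
If $m$ is invertible in $R$, then the domain of $\gamma$ is
$\W_{m-1}\Omega_R^q$. In general it is larger, as van der Kallen's
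calculation~\cite{vdK1} for $m = 2$ and $q = 1$ already shows.

Earlier results of this kind concern regular rings that contain a field.
Curves on $K$-theory in characteristic $p$ were studied by
Bloch~\cite{B2}, Kato~\cite{Ka}, and Hesselholt~\cite{H1}, and the
cokernel of $V_m$ occurs in the long exact sequence of
Hesselholt-Madsen~\cite{HM2} for the Quillen $K$-groups of truncated
polynomial algebras. R\"{u}lling-Saito~\cite[Theorem~4.8]{RS} compare big
de~Rham-Witt sheaves with relative Milnor $K$-sheaves on regular schemes
over a field, Gupta-Krishna~\cite{GK} obtain pro-isomorphisms for
truncated polynomial algebras in that setting, and Park~\cite{P} studies
truncated polynomial algebras over a field by means of algebraic cycles.

If there is no grading, then the part of weight one is replaced by a
tensor product of the kind used in Cartier theory. The idea of applying
that theory to formal completions of $K$-groups is due to Bloch~\cite{B2}
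and Stienstra~\cite{St}. Let $I \subset A$ be a nil ideal, and let
$\hW(I)$ be the group of Witt vectors whose components lie in $I$ and are
almost all zero. We define $L^q(A,I)$ to be the quotient of
$\hW(I) \otimes_{\W(A)} \W\Omega_A^q$ by the following relations, where
$x \in \hW(I)$, $a \in I$, and $b \in A$.
\begin{enumerate}
\item[(L1)] $V_n(x) \otimes \omega = x \otimes F_n(\omega)$ and
$F_n(x) \otimes \omega = x \otimes V_n(\omega)$.
\item[(L2)] $[a] \otimes dV_n([b]\omega) = -[a^{n-1}b] \otimes d[a] \cdot
\omega$, if $n \geqslant 2$ or $b \in I$.
\item[(L3)] $[a] \otimes \omega = 0$, if $a^m = 0$ and $\omega$ restricts
to zero in $\W_m\Omega_A^q$.
\end{enumerate}
We write $\tilde{K}_*^M(A,I)$ for the relative groups formed in the manner
of Keune~\cite{Keu} and Loday~\cite{L}. They are defined in
Section~\ref{nilsection}, and they surject onto $K_*^M(A,I)$.

\begin{bigthm}\label{C}
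Let $A$ be a local ring with infinite residue field and let $I$ be a nil
ideal. For all $q \geqslant 0$, there is a natural isomorphism
$$L^q(A,I) \longrightarrow \tilde{K}_{q+1}^M(A,I).$$
If $A \to A/I$ has a ring section, then both groups map isomorphically
onto $K_{q+1}^M(A,I)$.
\end{bigthm}

In degree two, the groups in these theorems are Quillen's relative
$K$-groups. We make no claim about the Quillen $K$-groups in higher
degrees.

The proofs are algebraic. We first establish the weight decomposition,
starting from the $p$-typical formula for a polynomial ring due to
Hesselholt-Madsen~\cite{HM3} and Costeanu~\cite{C}. We then show that $D$
accounts for all logarithmic forms, and that $d\log[1-a] = -D([a])$ if $a$
is nilpotent. To prove Theorem~\ref{B}, we construct multiplication by
$\{t\}$ on $K_*^M(R[\![t]\!],(t))$ without inverting $t$. This gives an
upper bound for the Milnor $K$-groups, and Hesselholt's calculation of
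$\W\Omega_{\Z}^*$ shows that the bound is attained in the universal case.
Theorems~\ref{A} and~\ref{C} follow by a reduction to free algebras
similar to the one in~\cite{GT}.

\section{Weights}

We begin with the facts from~\cite{H} that we use. As in the proof
of~\cite[Theorem~B]{H}, a Witt complex is specified by its values on
finite truncation sets, and its other values are the limits of these. In
this section, $S$ is finite. The ring $\W_S\Omega_A^*$ is generated by
$\W_S(A)$ and $d\W_S(A)$, and it is $\Omega_A^*$ if $S = \{1\}$. It
commutes with filtered colimits, by its universal property, and with
\'{e}tale base change, by~\cite[Theorem~C]{H}. In particular, inverting
$f$ in $A$ amounts to inverting $[f]$, and $\W_S\Omega_A^*$ commutes with
localization at a prime number.

We put $\ve = d\log[-1]$. It satisfies $2\ve = 0$, it vanishes in
$\Omega_A^1$, and multiplication by it commutes with $d$, $F_n$, and
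$V_n$. In addition to the projection formula and the usual relations
between $F_n$ and $V_m$, we have
\begin{equation}\label{rel}
\begin{gathered}
dd = \ve d, \quad F_ndV_n = d+(n-1)\ve, \quad dF_n = nF_nd, \quad
V_nd = ndV_n, \\
F_nd[a] = [a]^{n-1}d[a], \qquad d[a]\,d[a] = \ve[a]d[a], \\
F_ndV_m = i\,dV_mF_n + jV_mF_nd \quad \text{if $in+jm = 1$};
\end{gathered}
\end{equation}
see~\cite[Definitions~3.1 and~4.1, Lemma~4.3]{H}. The next two lemmas are
standard; compare~\cite{HM2,GH}.

\begin{lemma}\label{kernels}
{\rm(i)} The restriction $\W_S\Omega_A^* \to \W_T\Omega_A^*$ is surjective,
and its kernel is the sum of the images of $V_n$ and $dV_n$ with
$n \in S \smallsetminus T$.

{\rm(ii)} Let $J \subset A$ be the ideal generated by a set $\Sigma$. The
map $\W_S\Omega_A^* \to \W_S\Omega_{A/J}^*$ is surjective, and its kernel
is additively generated by the elements $V_n([b]\omega)$ and
$dV_n([b]\omega)$ with $b \in \Sigma$.
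\end{lemma}

\begin{proof}
Let $N_{S,T}$ and $N_S$ be the subgroups described in (i) and (ii). They
lie in the respective kernels. By~\eqref{rel} and the projection formula,
they are ideals, and both families are stable under restriction, $d$,
$F_n$, and $V_n$. The ideal $N_S$ contains $\W_S(J)$. This follows by
descending induction on $n$, since for $b_i \in \Sigma$, the element
$V_n([\sum a_ib_i]) - \sum V_n([b_i][a_i])$ is a sum of elements $V_k([c])$
with $k > n$ and $c \in J$.

Hence $T \mapsto \lim_S \W_S\Omega_A^*/N_{S,T}$ is a Witt complex over $A$,
and $S \mapsto \W_S\Omega_A^*/N_S$ is a Witt complex over $A/J$. The
universal property gives maps
$$\W_T\Omega_A^* \to \W_S\Omega_A^*/N_{S,T}, \qquad
\W_S\Omega_{A/J}^* \to \W_S\Omega_A^*/N_S.$$
These are inverse to the canonical maps, since this is so on Witt vectors
and their differentials.
\end{proof}

\begin{lemma}\label{ptypical}
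Let $A$ be a $\Z_{(p)}$-algebra, and let $P$ be the set of powers of $p$.
Let $g_k$ be $F_k$ followed by restriction to $(S/k) \cap P$. Then
$$(g_k) \colon \W_S\Omega_A^* \longrightarrow
\prod_{k \in S,\; p \nmid k} \W_{(S/k) \cap P}\Omega_A^*$$
is an isomorphism.
\end{lemma}

\begin{proof}
Let $\ell \in S$ be a prime other than $p$, and let $S' \subset S$ consist
of the elements not divisible by $\ell$. Since
$dV_{\ell} = \ell^{-1}V_{\ell}d$, the kernel of the restriction to $S'$ is
the image of $V_{\ell}$, which $F_{\ell}$ maps isomorphically onto
$\W_{S/\ell}\Omega_A^*$. So $\W_S\Omega_A^*$ is the product of
$\W_{S'}\Omega_A^*$ and $\W_{S/\ell}\Omega_A^*$, and the lemma follows by
induction on the cardinality of $S$.
\end{proof}

We use the following theorem, proved in~\cite[Theorem~B]{HM3} for $p$ odd
and in~\cite{C} for $p = 2$. If $R$ is a $\Z_{(p)}$-algebra and
$S \subset P$, then every element of $\W_S\Omega_{R[t]}^*$ is a finite sum
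\begin{equation}\label{HM}
\sum_{N \geqslant 0} [t]^N\alpha_{0,N}
+ \sum_{N \geqslant 1} [t]^{N-1}d[t]\,\beta_{0,N}
+ \sum_{v \geqslant 1,\; p \nmid N} \big( V_{p^v}([t]^N\alpha_{v,N})
+ dV_{p^v}([t]^N\beta_{v,N}) \big)
\end{equation}
with unique coefficients $\alpha_{v,N}, \beta_{v,N} \in \W_{S/p^v}\Omega_R^*$.

Now let $R$ be any ring. For each $S$, we define subgroups of
$\W_S\Omega_{R[t]}^*$ by
$$Y_0 = \W_S\Omega_R^*, \qquad Y_n = [t]^nY_0 + [t]^{n-1}d[t]\,Y_0, \qquad
M_w = \sum_{n/m = w} (V_mY_n + dV_mY_n),$$
where $w \geqslant 0$ is rational, and where $V_m$ is applied to the group
$Y_n$ formed for $S/m$. It follows from~\eqref{rel} and the projection
formula that
$$dY_n \subset Y_n, \quad F_kY_n \subset Y_{kn}, \quad
V_kY_{kn} \subset Y_n, \quad Y_nY_{n'} \subset Y_{n+n'},$$
and then that
\begin{equation}\label{weightrules}
dM_w \subset M_w, \quad F_kM_w \subset M_{kw}, \quad
V_kM_w \subset M_{w/k}, \quad M_wM_{w'} \subset M_{w+w'}.
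\end{equation}
Given $w = n/m > 0$ in lowest terms, we choose integers with $in+jm = 1$
and define maps from $\W_{S/m}\Omega_R^*$ to $M_w$ by
$$\lambda(\alpha) = V_m([t]^n\alpha), \qquad
\mu(\alpha) = V_m([t]^{n-1}d[t]\,\alpha), \qquad
\nu = i\,d\lambda + j\mu.$$

\begin{prop}\label{polynomial}
The group $\W_S\Omega_{R[t]}^*$ is the direct sum of the subgroups $M_w$.
We have $M_0 = \W_S\Omega_R^*$, and for $w = n/m > 0$ in lowest terms,
every element of $M_w$ is of the form $\lambda(\alpha)+\nu(\beta)$ with
unique $\alpha,\beta \in \W_{S/m}\Omega_R^*$.
\end{prop}

\begin{proof}
The sum of the $M_w$ is a subring stable under $d$. It contains the
additive generators $V_m([at^n])$ of $\W_S(R[t])$, so it is the whole
ring. Since $V_kY_{kn} \subset Y_n$, only the fraction in lowest terms is
needed in the definition of $M_w$. The identity
$m\,d\lambda(\alpha) = n\mu(\alpha)+\lambda(d\alpha)$ gives
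\begin{equation}\label{basechange}
n\nu(\alpha) = d\lambda(\alpha) - j\lambda(d\alpha), \qquad
m\nu(\alpha) = \mu(\alpha) + i\lambda(d\alpha).
\end{equation}
So the sum of the images of $\lambda$ and $\nu$ contains $V_mY_n$ and the
image of $d\lambda$. It also contains $d\mu(\alpha)$, because
$m\,d\mu(\alpha) \in V_mY_n$ and
$n\,d\mu(\alpha) = d\lambda(m\ve\alpha - d\alpha)$. Hence it is $M_w$.

To prove directness and uniqueness, we may localize at a prime $p$. Write
$m = m'p^v$ with $p \nmid m'$. By~\eqref{basechange}, we may replace $\nu$
by $\mu$, if $v = 0$, and by $d\lambda$, if $v > 0$. Let $k$ be prime to
$p$. The map $g_k$ annihilates $M_w$, unless the denominator of $kw$ is a
power of $p$, that is, unless $k = m'k'$. In that case, with $N = nk'$,
$$\begin{aligned}
g_k\lambda(\alpha) & = m'\,V_{p^v}([t]^Ng_{k'}\alpha), \\
g_k\mu(\beta) & = m'\,[t]^{N-1}d[t]\,g_{k'}\beta && (v = 0), \\
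g_kd\lambda(\beta) & = (1/k')\,dV_{p^v}([t]^Ng_{k'}\beta) && (v > 0).
\end{aligned}$$
For fixed $k$, distinct weights $w$ give distinct pairs $(v,N)$, and
$p \nmid N$ if $v > 0$. If we apply $g_k$ to a relation, then the
uniqueness in~\eqref{HM} shows that every $g_{k'}\alpha$ and
$g_{k'}\beta$ that occurs is zero, as is the image of the term in $M_0$.
Letting $k$ vary, we conclude by Lemma~\ref{ptypical}.
\end{proof}

\begin{addendum}\label{injective}
Multiplication by $[t]$ on $\W_S\Omega_{R[t]}^*$ is injective, and so is
the map from $\W_S\Omega_{R[t]}^*$ to $\lim_N \W_S\Omega_{R[t]/(t^N)}^*$.
\end{addendum}

\begin{proof}
Multiplication by $[t]$ is injective on $M_0$. It takes the maps $\lambda$
and $\nu$ attached to $(n,m,i,j)$ to those attached to $(n+m,m,i,j-i)$, so
it is also injective on the other $M_w$. The second statement holds, since
by Lemma~\ref{kernels}, the kernel of reduction modulo $t^N$ lies in the
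sum of the $M_w$ with $w \geqslant N/\max S$.
\end{proof}

Let $A$ be a non-negatively graded ring, and let
$\kappa \colon A \to A[t]$ take $a \in A_j$ to $at^j$. Evaluation at
$t = 1$ is a retraction of $\kappa$. We define the part of weight $w$ by
$$\W_S\Omega_A^*(w) = \kappa^{-1}(M_w), \qquad
\W\Omega_A^*(w) = \lim_S \W_S\Omega_A^*(w).$$
These groups satisfy~\eqref{weightrules} and are natural for graded
homomorphisms. If $a \in A_j$, then $V_n([a])$ has weight $j/n$. It
follows that $\W_S\Omega_A^*$ is the direct sum of its parts of weight
$w$, and that each part is a retract of $M_w$, compatibly with $d$ and
$\ve$. For $A = R[t]$, we recover the groups $M_w$.

We say that $A$ is \emph{bounded} if $A_j = 0$ for all $j$ greater than
some $e$. In this case, every weight in degree $q$ is at most $(q+1)e$. So
by Lemma~\ref{kernels}~(i),
\begin{equation}\label{stable}
\W\Omega_A^q(1) = \W_S\Omega_A^q(1) \qquad
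\text{if $S \supset \{1,\dots,(q+1)e\}$}.
\end{equation}

We end the section by determining the kernel of restriction in the
universal case. Let $G_m^q(R)$ be the part of
$\Omega_{R[s]}^q/d\Omega_{R[s]}^{q-1}$ of degree $m$ in $s$, where $ds$
has degree one. If $S/m = \{1\}$, then we define
$$\sigma_m \colon G_m^q(R) \to \W_S\Omega_R^q, \qquad
\sigma_m(s^m\alpha - s^{m-1}ds\,\beta) = V_m\alpha + dV_m\beta.$$
It is well-defined, since $V_md\beta = m\,dV_m\beta$ and
$dV_md\beta = m\,dV_m(\ve\beta) = 0$. Its image is the kernel of the
restriction to $S \smallsetminus \{m\}$.

\begin{prop}\label{lowerbound}
If $R$ is a localization of a polynomial ring over $\Z$, in any set of
variables, then $\sigma_m$ is injective.
\end{prop}

\begin{proof}
For $R = \Z$, the non-zero groups are $G_m^0 = \Z$ and $G_m^1 = \Z/m\Z$.
By~\cite[Theorem~6.1]{H}, $V_m([1])$ has infinite order and $dV_m([1])$
has order $m$, which proves this case.

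Suppose that the statement holds for $R$ and all $(S,m)$. We prove it for
$R[t]$. The part of $G_m^*(R[t])$ of degree $l$ in $t$ maps to $M_{l/m}$,
so we may fix $l$, and we may assume that $l > 0$. Write $m = cm_0$ and
$l = cn$ with $in+jm_0 = 1$, and put
$$u = s^{m_0}t^n, \qquad \theta = j\,d\log t - i\,d\log s.$$
The forms $d\log u$ and $\theta$ span the same lattice as $d\log s$ and
$d\log t$. So the part of degree $l$ is $G_c^*(R) \oplus \theta G_c^*(R)$,
where $G_c^*(R)$ is formed with the variable $u$. For
$g = u^c(\alpha - d\log u \cdot \beta)$, the definition gives
$$\begin{aligned}
\sigma_m(g) & = V_m(t^l\alpha - nt^{l-1}dt\,\beta) + m_0dV_m(t^l\beta), \\
\sigma_m(d\log t \cdot g) & = V_m(t^{l-1}dt\,\alpha)
- m_0dV_m(t^{l-1}dt\,\beta), \\
\sigma_m(-d\log s \cdot g) & = d\sigma_m(g).
\end{aligned}$$
On the other hand, for a form $y$ of degree $r$, we have
$$V_{m_0}(y \cdot dV_c\beta) = (-1)^r \big( m_0dV_m(F_c(y)\beta)
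- V_m(F_c(dy)\beta) \big).$$
Taking $y = [t]^n$ and $y = [t]^{n-1}d[t]$, we see that the first two lines
are $\lambda(\sigma_cg)$ and $\mu(\sigma_cg)$, formed in weight $n/m_0$.
Therefore,
$$\sigma_m(g+\theta g') = \lambda(\sigma_cg) + \nu(\sigma_cg'),$$
and injectivity follows from Proposition~\ref{polynomial}.

Finally, for $f \in R$, the substitution $s \mapsto fs$ takes the pair
$(\alpha,\beta)$ to $(f^m\alpha - f^{m-1}df\,\beta, f^m\beta)$. Inverting
this endomorphism of $G_m^*(R)$ gives $G_m^*(R[1/f])$, and $\sigma_m$
carries it to multiplication by $[f]$. So the statement passes to
$R[1/f]$. It also passes to filtered colimits.
\end{proof}

\section{Logarithmic forms}

Logarithmic forms constitute a subring of $\W\Omega_A^*$. By~\eqref{rel},
it contains $d\log[u]$ for every unit $u$. We put $\delta = d+\ve$, so
that
$$d\delta = \delta d = 0, \qquad F_n\delta V_n = \delta.$$
Hence the operator $D_r = F_n\delta V_m$ depends only on the positive
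rational number $r = n/m$. If $z$ is logarithmic, then
$$F_kD_r = D_{kr}, \quad D_rV_k = D_{r/k}, \quad dD_r = D_rd = 0, \quad
D_r(\omega z) = D_r(\omega)z.$$

We say that $\omega$ is \emph{$F$-nilpotent} if $F_n\omega$ and
$F_nd\omega$ vanish for almost all $n$. By~\eqref{rel}, such forms
constitute an ideal stable under $d$ and $V_k$. It contains $[a]$, if $a$
is nilpotent, and it contains $\W\Omega_A^q(1)$, if $A$ is graded and
bounded. If $in+jm = 1$, then
$$D_{n/m} = (i\,d+\ve)V_mF_n + jV_mF_nd.$$
This restricts to zero on every truncation set that does not contain $m$,
and it vanishes on a given $F$-nilpotent form for almost all $n$. So the
sum $D = \sum_r D_r$ converges on $F$-nilpotent forms. It is natural, its
values are logarithmic, and
\begin{equation}\label{Drules}
DV_k = D, \qquad Dd = 0, \qquad D(\omega z) = D(\omega)z
\quad \text{for $z$ logarithmic}.
\end{equation}

\begin{prop}\label{Diso}
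For every bounded graded ring $A$, the map
$$D \colon \W\Omega_A^q(1)/d\,\W\Omega_A^{q-1}(1) \longrightarrow
\W\Omega_{(A,A_+),\log}^{q+1}$$
is an isomorphism.
\end{prop}

\begin{proof}
By Proposition~\ref{polynomial} with $(i,j) = (1,0)$, every element of
$M_{1/m}$ is uniquely of the form
$V_m([t]\alpha) + \delta V_m([t]\beta)$. It is annihilated by $d$ exactly
if $\alpha = 0$, and then $F_m$ takes it to $\delta([t]\beta)$. It is
annihilated by $\delta$ exactly if $\alpha = \ve\beta$, and then it equals
$dV_m([t]\beta)$. Passing to the limit over $S$ and to a retract, we obtain
the following statements about $\W\Omega_A^*$.
\begin{enumerate}
\item[(a)] In weight one, $\ker d = \operatorname{im}\delta$ and
$\ker\delta = \operatorname{im} d$.
\item[(b)] The map $F_m$ is injective on closed forms of weight $1/m$.
\end{enumerate}
If $\omega$ has weight one, then the component of $D\omega$ of weight $r$
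is $D_r\omega$. Since $D_1 = \delta$, injectivity follows from (a).

Conversely, let $z$ be an element of the target, with components $z_r$.
By (a), we may subtract an element $D\omega$ and assume that $z_1 = 0$.
Since $F_mz_{1/m} = z_1$, we get $z_{1/m} = 0$ from (b), and then
$z_{n/m} = F_nz_{1/m} = 0$. Finally, $z_0 = 0$, since $z$ vanishes modulo
$A_+$.
\end{proof}

\begin{lemma}\label{truncated}
Let $R$ be a ring and $A = R[t]/(t^m)$. Multiplication by $[t]$ induces an
isomorphism
$$\W_m\Omega_R^q/V_m\Omega_R^q \longrightarrow
\W\Omega_A^q(1)/d\,\W\Omega_A^{q-1}(1).$$
\end{lemma}

\begin{proof}
By~\eqref{stable}, we may work with a large finite $S$. Multiplication by
$[t]$ identifies $\W_S\Omega_R^*$ with $M_1/dM_1$. By
Lemma~\ref{kernels}~(ii), the target is the quotient of this group by the
images of $V_n([t]^mM_{n-m})$ with $n \geqslant m$. The group
$[t]^mM_{n-m}$ is $[t]^mY_0$, if $n = m$, and $Y_n$, if $n > m$. Moreover,
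$$V_n([t]^n\alpha) = [t]V_n\alpha, \qquad
V_n([t]^{n-1}d[t]\,\alpha) = d([t]V_n\alpha) - [t]dV_n\alpha.$$
So we divide $\W_S\Omega_R^*$ by the images of $V_n$ for $n \geqslant m$
and of $dV_n$ for $n > m$. Now apply Lemma~\ref{kernels}~(i).
\end{proof}

The third identity below was proved for the $p$-typical complex, with $p$
odd, in~\cite{GH}.

\begin{prop}\label{identities}
Let $R$ be a ring.
\begin{enumerate}
\item[{\rm(i)}] If $a \in R$ is nilpotent, then $d\log[1-a] = -D([a])$.
\item[{\rm(ii)}] If $x \in \W(R)$, then
$d[t] \cdot D([t]x) = [t] \cdot D([t]dx)$ over $R[t]/(t^m)$.
\item[{\rm(iii)}] For every $a \in R$, $d[a] \cdot d[1-a] = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), we may take $a = t$ in $A = \Z[t]/(t^m)$. By
Proposition~\ref{Diso} and Lemma~\ref{truncated},
$$d\log[1-t] + D([t]) = D([t]x)$$
for some $x \in \W(\Z)$, and the right-hand side depends only on the image
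of $x$ in $\W_{m-1}(\Z)$. We restrict this equation to $\Omega_A^1$. The
right-hand side becomes $\sum w_n(x)t^{n-1}dt$, where $w_n$ is the $n$th
ghost component. The left-hand side becomes
$-dt/(1-t) + \sum t^{n-1}dt = 0$. Hence $w_n(x) = 0$ for $n < m$, and the
image of $x$ is zero.

For (ii), it suffices to prove the same identity for each $D_r$ over
$R[t]$. By Addendum~\ref{injective}, we may invert $t$. Since $d\log[t]$
is logarithmic and $D_rd = 0$,
$$d\log[t] \cdot D_r([t]x) = -D_r([t]x) \cdot d\log[t]
= -D_r(x\,d[t]) = D_r([t]dx).$$

Finally, (i) and (ii) with $x = 1$ show that $d[t] \cdot d[1-t]$ vanishes
over every $\Z[t]/(t^m)$. By Addendum~\ref{injective}, it vanishes over
$\Z[t]$, which proves (iii).
\end{proof}

By (iii), for every local ring $A$ with infinite residue field, there is a
ring homomorphism $d\log \colon K_*^M(A) \to \W\Omega_A^*$ that takes
$\{u\}$ to $d\log[u]$. Its values are logarithmic.

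\section{Curves on Milnor $K$-theory}\label{curvesection}

In this section, all local rings have infinite residue field. For such a
ring $A$, we have $\{u,-u\} = 0$, and $K_*^M(A)$ is
anticommutative~\cite{NS}. If $J$ is a proper ideal, then $K_*^M(A,J)$ is
the ideal generated by $1+J$, since all Steinberg relations lift from
$A/J$ to $A$. Moreover, $K_2^M(A) = K_2(A)$ by~\cite{vdK2}. So whenever
$1-ab$ is a unit, there is a natural Dennis-Stein symbol
$\langle a,b \rangle \in K_2^M(A)$. It equals $\{1-ab,b\}$ if $b$ is a
unit, and by~\cite[III.5.11]{W},
\begin{equation}\label{DS}
\begin{gathered}
\langle a,b \rangle = -\langle b,a \rangle, \qquad
\langle a,b \rangle + \langle a,c \rangle = \langle a,b+c-abc \rangle, \\
\langle a,bc \rangle = \langle ab,c \rangle + \langle ac,b \rangle.
\end{gathered}
\end{equation}
If $x$ and $y$ are non-units, then $\langle x,1 \rangle = 0$, and hence
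\begin{equation}\label{DS2}
\{1-x+xy,1-y\} = \langle x,1-y \rangle = \langle x,-y/(1-x) \rangle.
\end{equation}

Let $R$ be local, let $B = R[\![t]\!]$, and let $U_m = K_*^M(B,(t^m))$. By
Proposition~\ref{Diso} and Lemma~\ref{truncated}, there is a unique
homomorphism $\rho \colon U_1 \to \W\Omega_R^*$ of degree $-1$ such that
$$d\log y = D([t]\rho(y)) \qquad \text{over every $R[t]/(t^N)$}.$$
It is natural in $R$, and $\rho(U_{m+1})$ restricts to zero in
$\W_m\Omega_R^*$. For $x \in K_*^M(R)$ and $a \in R$, we have
\begin{equation}\label{rho}
\begin{gathered}
\rho(yx) = \rho(y)\,d\log x, \qquad \rho(y(at^n)) = V_n([a]\rho(y)), \\
\rho(\{1-at^n\}) = -V_n([a]),
\end{gathered}
\end{equation}
where $y(at^n)$ is the image of $y$ by the substitution $t \mapsto at^n$.
These follow from~\eqref{Drules}, which gives
$D([at^n]\omega) = D([t]V_n([a]\omega))$, and from
Proposition~\ref{identities}~(i).

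We next construct the operator that corresponds to $d$. For $f = 1-tb$
with $b \in B$, we put $\partial f = \langle t,b \rangle$. By~\eqref{DS},
this defines a homomorphism from $1+tB$ to $U_1$. We call $f$
\emph{generic} if $b$ is a unit, in which case $\partial f = \{f,b\}$. The
generic elements generate the group $1+tB$.

\begin{lemma}\label{partial}
There is a unique additive map $\partial \colon U_1 \to U_1$ such that
$\partial(\{f\}x) = \partial f \cdot x$ for all $f \in 1+tB$ and
$x \in K_*^M(B)$. It satisfies $\partial\partial f = \partial f \cdot \{-1\}$.
\end{lemma}

\begin{proof}
We first show that for all $f = 1-tb$ and $g = 1-tc$,
\begin{equation}\label{symmetry}
\partial f \cdot \{g\} + \{f\} \cdot \partial g = 0.
\end{equation}
The left-hand side is biadditive and the residue field is infinite, so we
may assume that $b$, $c$, and $c-b$ are units. The left-hand side is then
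$\{f,g,c/b\}$. Put $h = c/(c-b)$. Since $c/b = -h/(1-h)$, both $\{h,c/b\}$
and $\{1-h,c/b\}$ vanish. Since $hf+(1-h)g = 1$, we get
$$\{f,g,c/b\} = \{hf,(1-h)g,c/b\} = 0.$$

Let a bar denote the substitution $t \mapsto 0$. We define a map from the
tensor algebra on $B^{\times}$ to $U_1$ by
$$\partial(u_1 \otimes \dots \otimes u_n) = \sum_i (-1)^{i-1}
\{\bar{u}_1,\dots,\bar{u}_{i-1}\} \cdot \partial(u_i/\bar{u}_i) \cdot
\{u_{i+1},\dots,u_n\}.$$
It satisfies
$\partial(x \otimes y) = \partial x \cdot y + (-1)^{\deg x}\bar{x} \cdot
\partial y$. So it descends to $K_*^M(B)$, and has the required property,
provided that $\partial(u \otimes (1-u)) = 0$. This element is
$\tau(u,\bar{u})$, where for $v \equiv u$ modulo $t$, we put
$$\tau(u,v) = \partial\Big(\frac{u}{v}\Big) \cdot \{1-u\}
- \{v\} \cdot \partial\Big(\frac{1-u}{1-v}\Big).$$
Formula~\eqref{symmetry} with $f = v/w$ and $g = (1-u)/(1-v)$ states that
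$$\tau(u,w) = \tau(u,v) + \tau(v,w).$$
We can choose $v$ such that $(u-v)/t$ and $(v-\bar{u})/t$ are units. Hence
it suffices to show that $\tau(u,v) = 0$ when $u = v+tb$ with $b$ a unit.
In that case,
$$\tau(u,v) = \Big\{\frac{u}{v},-\frac{b}{v},1-u\Big\}
- \Big\{v,\frac{1-u}{1-v},\frac{b}{1-v}\Big\}
= -\{v,b,1-u\} - \{v,1-u,b\} = 0.$$
Uniqueness is clear. The last formula may be checked for generic $f$, and
there it reads $\{f,b,b\} = \{f,b,-1\}$.
\end{proof}

We now use a filtration modeled on that of Bloch-Kato~\cite{BK}. Put
$$\Fil^m = U_m + \partial U_m, \qquad \gr^m = \Fil^m/\Fil^{m+1}.$$
By Lemma~\ref{partial}, $\Fil^m$ is an ideal stable under $\partial$, and
$\Fil^1 = U_1$. Since $\langle t,t^mb \rangle$ vanishes modulo $t^m$, we
have $\Fil^{m+1} \subset U_m \subset \Fil^m$.

\begin{lemma}\label{upperbound}
There is an additive map $\phi \colon \Omega_R^* \to \gr^m$ such that
$$\phi(a\,d\log u_1 \dots d\log u_q) = -\{1-at^m,u_1,\dots,u_q\},$$
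and its image is $U_m/\Fil^{m+1}$. The formula
$\psi(s^m\alpha - s^{m-1}ds\,\beta) = \phi(\alpha)+\partial\phi(\beta)$
defines a surjection $\psi \colon G_m^*(R) \to \gr^m$.
\end{lemma}

\begin{proof}
If $x \in t^mB$ and $c \in B$, then
\begin{equation}\label{congruence}
\langle x,tc \rangle = \langle xt,c \rangle - \langle t,xc \rangle
\in U_{m+1} + \partial U_{m+1}.
\end{equation}
Together with~\eqref{DS2}, this shows that $U_mU_1 \subset \Fil^{m+1}$.
Since $K_*^M(B) = K_*^M(R) \oplus U_1$, the group $U_m/\Fil^{m+1}$ is
generated by the symbols in the statement.

By~\eqref{DS} and~\eqref{congruence}, the class of
$-\langle at^m,b \rangle$ in $\gr^m$ is additive in $a \in R$ and in
$b \in R$, and it satisfies the Leibniz rule. So
$\phi(a\,db) = -\langle at^m,b \rangle$ is well-defined on $\Omega_R^1$,
and it is given by the stated formula. Let $K$ be the kernel of the
surjection $R \otimes R^{\times} \to \Omega_R^1$. For general $q$, the
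stated formula defines a map on $R \otimes (R^{\times})^{\otimes q}$ that
is antisymmetric in the units and annihilates
$K \otimes (R^{\times})^{\otimes(q-1)}$. It is alternating, because
$\{u,u\} = \{-1,u\}$ and $a \otimes (-1) \in K$. Hence it factors through
$\Omega_R^q$.

By~\eqref{DS}, $\langle t^m,a \rangle = m\langle t,t^{m-1}a \rangle$, and
therefore $\phi(d\beta) = m\partial\phi(\beta)$. It follows that
$$\partial\phi(d\beta) = m\partial\partial\phi(\beta)
= m\partial\phi(d\log(-1) \cdot \beta) = 0.$$
These two identities say that $\psi$ annihilates exact forms. It is
surjective by the definition of $\Fil^m$.
\end{proof}

\begin{lemma}\label{rhopartial}
The identity $\rho\partial = d\rho$ holds on $U_1$.
\end{lemma}

\begin{proof}
For $f \in 1+tB$, we have
$$[t] \cdot d\log(\partial f) = d[t] \cdot d\log[f].$$
Indeed, both sides are additive in $f$, and for generic $f = 1-tb$, the
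identity is $d[tb] \cdot d\log[f] = 0$ divided by $[b]$, which holds by
Proposition~\ref{identities}~(iii). Put $\xi = \rho\partial f - d\rho f$.
By Proposition~\ref{identities}~(ii), $[t] \cdot D([t]\xi)$ vanishes over
every $R[t]/(t^N)$, and so does its component $[t] \cdot \delta([t]\xi)$
of weight two. Addendum~\ref{injective} and Proposition~\ref{polynomial}
now give $\xi = 0$.

By~\eqref{rho}, the identity holds on $\{f\}x$ for $x \in K_*^M(R)$. It
also holds on $\partial f \cdot x$, since
$\rho\partial\partial f = d\rho(f) \cdot \ve = dd\rho(f)$. By
Lemma~\ref{upperbound}, these elements generate $U_1$ modulo $\Fil^N$ for
every $N$. On $\Fil^N$, both sides restrict to zero in
$\W_{N-2}\Omega_R^*$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for infinite residue fields]
By Lemma~\ref{rhopartial}, $\rho$ induces maps
\begin{equation}\label{rhom}
U_1/\Fil^{m+1} \longrightarrow \W_m\Omega_R^*,
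\end{equation}
and by~\eqref{rho}, we have $\rho\psi = \sigma_m$. Induction on $m$ shows
that~\eqref{rhom} is surjective. If $R$ is a localization of a polynomial
ring over $\Z$, then $\rho$ is injective on $\gr^m$ by
Proposition~\ref{lowerbound} and Lemma~\ref{upperbound}. So in this
case,~\eqref{rhom} is bijective.

In general, write $R = R'/J$ with $R'$ a local ring of this kind. Let
$y \in U_1$ map to zero in $\W_m\Omega_R^*$, and lift it to $y'$ over
$R'$. By Lemma~\ref{kernels}~(ii) and surjectivity, the image of $y'$ in
$\W_m\Omega_{R'}^*$ is a sum of elements $V_n([b]\rho(z))$ and
$dV_n([b]\rho(z))$ with $b \in J$. These are the images of $z(bt^n)$ and
$\partial(z(bt^n))$. So modulo $\Fil^{m+1}$, the element $y'$ is a sum of
such elements, all of which map to zero over $R$. Hence
$y \in \Fil^{m+1}$, and~\eqref{rhom} is bijective.

Finally,~\eqref{rhom} maps $U_m/\Fil^{m+1} = \phi(\Omega_R^*)$ onto
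$V_m\Omega_R^*$. It therefore induces an isomorphism from
$U_1/U_m = K_*^M(R[t]/(t^m),(t))$ to $\W_m\Omega_R^*/V_m\Omega_R^*$. We
define $\gamma$ to be the inverse. The formula for $\gamma$ follows
from~\eqref{rho}.
\end{proof}

\begin{cor}\label{free}
Let $R$ be local, let $C = R[x_1,\dots,x_r]/(x_1^{N_1},\dots,x_r^{N_r})$,
and let $C_+ = (x_1,\dots,x_r)$. Then $d\log$ is injective on
$K_*^M(C,C_+)$.
\end{cor}

\begin{proof}
For $r = 1$, this holds because $\gamma^{-1}$ factors through $d\log$. In
general, by induction, an element of the kernel lies in $K_*^M(C,(x_r))$,
and the case $r = 1$ applies over $C/(x_r)$.
\end{proof}

Let $A$ be local and let $a \in A$ satisfy $a^m = 0$. For
$\omega \in \W\Omega_A^q$, we write $\gamma_a(\omega) \in K_{q+1}^M(A,(a))$
for the image of $\gamma(\omega)$ by the map $A[t]/(t^m) \to A$ that takes
$t$ to $a$. It is natural, it depends only on the image of $\omega$ in
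$\W_m\Omega_A^q$, and
\begin{equation}\label{evaluate}
d\log\gamma_a(\omega) = D([a]\omega), \qquad
\gamma_a(d\log x) = -\{1-a\}x \quad \text{for $x \in K_q^M(A)$}.
\end{equation}

\section{Graded rings}

We now prove Theorem~\ref{A}. The next two lemmas serve to pass to
quotients and to finite residue fields, respectively.

\begin{lemma}\label{gradedkernel}
Let $A$ be a bounded graded ring such that $A_0$ is local with infinite
residue field, and let $J \subset A_+$ be a graded ideal. If
$\omega \in \W\Omega_A^q(1)$ vanishes modulo $J$, then $D\omega = d\log y$
for some $y \in K_{q+1}^M(A,J)$.
\end{lemma}

\begin{proof}
We choose $S$ as in~\eqref{stable}, apply Lemma~\ref{kernels}~(ii) to the
set of homogeneous elements of $J$, and take components of weight one.
Homogeneous forms lift to homogeneous elements of $\W\Omega_A^*$. So
modulo $d\,\W\Omega_A^{q-1}(1)$, the form $\omega$ is a finite sum of
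forms $V_n([b]\omega')$ with $b \in J$. By~\eqref{Drules}
and~\eqref{evaluate}, $DV_n([b]\omega') = d\log\gamma_b(\omega')$.
\end{proof}

For a local ring $A$, let $A(x)$ and $A(x,y)$ be obtained from the
polynomial rings by inverting the primitive polynomials, that is, those
with non-zero reduction modulo the maximal ideal. They are local with
infinite residue field. The improved Milnor $K$-theory of $A$ is, by
definition~\cite{Ke}, the equalizer of the two maps from $K_*^M(A(x))$ to
$K_*^M(A(x,y))$.

\begin{lemma}\label{equalizer}
The group $\W\Omega_A^q$ is the equalizer of the two maps from
$\W\Omega_{A(x)}^q$ to $\W\Omega_{A(x,y)}^q$.
\end{lemma}

\begin{proof}
It suffices to treat $E(A) = \W_S\Omega_A^q$ for $S$ finite. This functor
commutes with filtered colimits and is an \'{e}tale
sheaf~\cite[Section~5]{H}. We use that $A$ has finite \'{e}tale local
extensions $A'$ whose residue fields have as many elements as we wish.

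Let $C$ be a finite \'{e}tale $A$-algebra. If an element of $E(C)$ maps to
zero in $E(C \otimes_A A(x))$, then it does so in $E(C[x,1/f])$ for some
primitive $f \in A[x]$. Evaluating at a point $a \in A'$ with $f(a)$ a
unit, we see that it maps to zero in $E(C \otimes_A A')$, so it is zero.
Thus $E(C) \to E(C \otimes_A A(x))$ is injective.

An element of the equalizer is represented by $\alpha \in E(A[x,1/f])$
such that $\alpha(x) = \alpha(y)$ over $A[x,y,1/g]$, where $g$ is a
primitive multiple of $f(x)f(y)$. Choose $a \in A'$ with $g(x,a)$
primitive. Then $\alpha = \alpha(a)$ over $A'(x) = A' \otimes_A A(x)$. By
the injectivity for $C = A' \otimes_A A'$, the element
$\alpha(a) \in E(A')$ descends to $E(A)$. Its image in $E(A(x))$ is
$\alpha$, since this is so over $A'(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The map $D$ is an isomorphism by Proposition~\ref{Diso}. Suppose first
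that the residue field is infinite. Then $d\log$ is surjective by
Lemma~\ref{gradedkernel} with $J = A_+$.

For injectivity, we note that by~\eqref{stable}, the two outer terms in
the statement commute with filtered unions of graded $A_0$-subalgebras of
$A$. So we may assume that $A = C/J$, where $C$ is as in
Corollary~\ref{free} with $R = A_0$, where the $x_i$ have positive
degrees, and where $J \subset C_+$ is a graded ideal. Suppose that
$d\log y = 0$. We lift $y$ to $y' \in K_{q+1}^M(C,C_+)$ and write
$d\log y' = D\omega$ with $\omega$ of weight one. The image of $\omega$
over $A$ is exact by Proposition~\ref{Diso}. After changing $\omega$ by an
exact form, we may assume that this image is zero. By
Lemma~\ref{gradedkernel}, $d\log y' = d\log y''$ with
$y'' \in K_{q+1}^M(C,J)$. Corollary~\ref{free} gives $y' = y''$, and hence
$y = 0$.

If the residue field is finite, then we apply the case just proved to the
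bounded graded rings $A(x) = A \otimes_{A_0} A_0(x)$ and $A(x,y)$ and take
equalizers. By Lemma~\ref{equalizer} for $A$ and $A_0$, the equalizer of
the groups of relative logarithmic forms is
$\W\Omega_{(A,A_+),\log}^{q+1}$. This defines $d\log$ and shows that it is
an isomorphism.
\end{proof}

Theorem~\ref{B} for finite residue fields now follows from
Theorem~\ref{A} and Lemma~\ref{truncated}. The formula for $\gamma$ holds,
since it holds over $R(x)$.

\begin{example}
By Theorem~\ref{B} and~\cite[Theorem~6.1]{H}, for every prime $p$,
$$K_2^M(\Z_{(p)}[t]/(t^m),(t)) \cong
\bigoplus_{1 \leqslant n \leqslant m} \Z_{(p)}/n\Z_{(p)},$$
and the relative Milnor $K$-groups in degrees three and higher are zero.
The first statement agrees with the calculation by Roberts and
Geller~\cite{RG} of $K_2$ of truncated polynomial rings over $\Z$.
\end{example}

\section{Nil ideals}\label{nilsection}

In this section, local rings again have infinite residue field. Let $I$ be
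a nil ideal in a local ring $A$. Under the identification of $\W(A)$ with
$1+tA[\![t]\!]$, the subset $\hW(I)$ corresponds to the subgroup
$1+tI[t]$. It is generated by the elements $V_n([a])$ with $a \in I$, and
it is an ideal stable under $F_n$ and $V_n$. Its elements are
$F$-nilpotent.

Let $A' = A \times_{A/I} A$, and let $I_1 = I \times 0$ and
$I_2 = 0 \times I$. We define $\tilde{K}_*^M(A,I)$ to be the quotient of
$K_*^M(A',I_1)$ by the ideal generated by the symbols $\{1-a,1-b\}$ with
$a \in I_1$ and $b \in I_2$. In degree two, this is the description of
$K_2(A,I)$ given in~\cite{Keu,L}.

\begin{lemma}\label{exp}
There is a natural surjection $\exp \colon L^q(A,I) \to K_{q+1}^M(A,I)$
such that $\exp([a] \otimes \omega) = \gamma_a(\omega)$.
\end{lemma}

\begin{proof}
For $x \in \hW(I)$ with Witt components $a_n$, we put
$\exp(x,\omega) = \sum_n \gamma_{a_n}(F_n\omega)$. This is natural, it
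satisfies (L3), and by~\eqref{Drules} and~\eqref{evaluate},
$$d\log\exp(x,\omega) = D(x\omega).$$
We must verify biadditivity, $\W(A)$-balancedness, (L1), and (L2). Each
instance involves finitely many elements of $I$, which we may replace by
the variables of a ring $C = A[x_1,\dots,x_r]/(x_1^N,\dots,x_r^N)$. By
Corollary~\ref{free}, it then suffices to verify the relation for
$D(x\omega)$.

The first two properties are now clear. Relation (L1) follows from the
projection formula and $DV_n = D$. Relation (L2) follows by applying $D$
to
$$d([a]V_n([b]\omega)) = V_n([a^{n-1}b]d[a] \cdot \omega)
+ [a]dV_n([b]\omega).$$
Surjectivity follows from the second formula in~\eqref{evaluate}.
\end{proof}

\begin{lemma}\label{rightexact}
Let $J \subset A$ be a proper ideal, let $\bar{A} = A/J$, and let
$\bar{I}$ be the image of $I$. The map
$L^q(A,I) \to L^q(\bar{A},\bar{I})$ is surjective. Its kernel is generated
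by the image of $L^q(A,I \cap J)$ and by the elements
$[a] \otimes d([b]\omega)$ with $a \in I$ and $b \in J$. If $J \subset I$,
then the kernel is the image of $L^q(A,J)$.
\end{lemma}

\begin{proof}
The map $\hW(I) \to \hW(\bar{I})$ is surjective with kernel
$\hW(I \cap J)$. The map $\W\Omega_A^q \to \W\Omega_{\bar{A}}^q$ is
surjective, since the kernels in Lemma~\ref{kernels}~(ii) have surjective
transition maps. Let $Q$ be the quotient of $L^q(A,I)$ by the stated
generators. By (L1) and (L2), we have
$$[a] \otimes V_n([b]\omega) = [a^nb] \otimes \omega, \qquad
[a] \otimes dV_n([b]\omega) = -[a^{n-1}b] \otimes d[a] \cdot \omega
\quad (n \geqslant 2).$$
Fix $a \in I$ with $a^N = 0$. By (L3), the map
$[a] \otimes - \colon \W\Omega_A^q \to Q$ factors through
$\W_N\Omega_A^q$. By these formulas with $b \in J$, the definition of $Q$,
and Lemma~\ref{kernels}~(ii), it factors through
$\W_N\Omega_{\bar{A}}^q$. If $a^m \in J$, then it factors through
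$\W_m\Omega_{\bar{A}}^q$, by the formulas with $b = 1$ and $n > m$ and
Lemma~\ref{kernels}~(i).

Since $V_n([a]) \otimes \omega = [a] \otimes F_n\omega$, we obtain a
pairing $\hW(\bar{I}) \times \W\Omega_{\bar{A}}^q \to Q$ that satisfies
(L3). All other defining relations lift to $A$. So we get a map
$L^q(\bar{A},\bar{I}) \to Q$ inverse to the canonical one. The last
statement follows from (L2) with $n = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We first prove that $\exp$ is injective if $A = R \oplus I$ for a subring
$R$.

Suppose that $A = R[t]/(t^N)$ and $I = (t)$. Since
$V_n([tb]) \otimes \omega = [t] \otimes [b]F_n\omega$, every element of
$L^q(A,I)$ has the form $[t] \otimes \omega$. By (L3) and
Proposition~\ref{polynomial}, we may take $\omega$ to be a sum of a form
over $R$ and of forms $\lambda(\alpha)$, $\mu(\alpha)$, and
$d\lambda(\alpha)$ of various weights $n/m > 0$. Relations (L1) and (L2)
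give
$$\begin{aligned}
{[t]} \otimes \lambda(\alpha) & = [t^{m+n}] \otimes \alpha
= [t] \otimes V_{m+n}\alpha, \\
{[t]} \otimes d\lambda(\alpha) = -[t] \otimes \mu(\alpha)
& = -[t^{m+n-1}] \otimes d[t] \cdot \alpha = [t] \otimes dV_{m+n}\alpha.
\end{aligned}$$
So $[t] \otimes -$ maps $\W\Omega_R^q$ onto $L^q(A,I)$. By (L3) and (L1),
it factors through $\W_N\Omega_R^q/V_N\Omega_R^q$, and its composite with
$\exp$ is the isomorphism $\gamma$ of Theorem~\ref{B}. Hence $\exp$ is
injective in this case.

Next, let $(C,C_+)$ be as in Corollary~\ref{free}. By induction on $r$ and
Lemma~\ref{rightexact}, an element of the kernel of $\exp$ comes from
$L^q(C,(x_r))$. It is then zero, by the case just treated with $C/(x_r)$
in place of $R$. The same holds for infinitely many variables, since every
element of $L^q(C,C_+)$ is defined over finitely many of them, and since
the subring that these generate is a retract of $C$.

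Every split pair has the form $(C/J,C_+/J)$ with $J \subset C_+$. An
element of the kernel of $\exp$ lifts to $\xi \in L^q(C,C_+)$ with
$\exp(\xi) \in K_{q+1}^M(C,J)$. By Lemma~\ref{exp} for $(C,J)$ and by
injectivity for $(C,C_+)$, the element $\xi$ comes from $L^q(C,J)$, so its
image in $L^q(A,I)$ is zero. Thus $\exp$ is an isomorphism in the split
case.

Finally, let $(A,I)$ be arbitrary. The pair $(A',I_1)$ is split by the
diagonal, so $\exp$ identifies $L^q(A',I_1)$ with $K_{q+1}^M(A',I_1)$. By
Lemma~\ref{rightexact} with $J = I_2$, the group $L^q(A,I)$ is the
quotient of $L^q(A',I_1)$ by the subgroup $Z$ generated by the elements
$[a] \otimes d([b]\omega)$ with $a \in I_1$ and $b \in I_2$. It remains to
show that $\exp(Z)$ is the ideal that defines $\tilde{K}_*^M(A,I)$.

On the one hand,
$\{1-a,1-b\}x = -\exp([a] \otimes d\log[1-b]\,d\log x)$, and the argument
lies in $Z$, since it vanishes modulo $I_2$. On the other hand, let
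$a^N = 0$, and use the notation of Section~\ref{curvesection} with
$R = A'$. Choose $z \in U_1$ such that $\rho(z)$ and $\omega$ agree in
$\W_N\Omega_{A'}^*$. By~\eqref{rho} and Lemma~\ref{rhopartial},
$\gamma_a(d([b]\omega))$ is the value at $t = a$ of $\partial(z(bt))$. The
element $z(bt)$ lies in the ideal generated by $1+btA'[\![t]\!]$. So this
value lies in the ideal generated by the symbols $\langle a,b' \rangle$
with $b' \in I_2$. Since $ab' = 0$, formula~\eqref{DS2} gives
$\langle a,b' \rangle = \{1-a,1+b'\}$. This completes the proof.
\end{proof}

\end{document}
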